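\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\Z}{\mathbb{Z}}

\title{Dense Hypergraphs without Short Tight Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verstra\"ete conjectured that if $r$ divides $\ell$, then an $r$-uniform hypergraph on $n$ vertices with no tight cycle of length $\ell$ has $O(n^{r-1+2(r-1)/\ell})$ edges. We disprove this for every sufficiently large $r$ and every admissible length $\ell\geq 5r$. In fact, the conjecture stays false if $2$ is replaced by any other absolute constant. We construct $r$-uniform hypergraphs with $\Omega(n^{r-1+\alpha})$ edges and no tight cycle of length at most $\ell$, where $\alpha=c\min\{1,\frac{r\log r}{\ell}\}$ and $c>0$ is absolute. For $\ell\leq c_{\epsilon}r\log r$, we get $\Omega(n^{r-1/2-\epsilon})$ edges. We also consider rainbow cycles in systems of partitions. We show that for fixed $\alpha\in(0,1/2)$, the maximum number of partitions of an $n$ element set, each into at most $n^{1-\alpha}$ classes, that form no rainbow cycle is $\Theta(\log\log n)$.

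The constructions rest on a variant of Behrend's sphere argument over a polynomial ring, in which one equation can be made convex by choosing where to evaluate it.
\end{abstract}

\section{Introduction}

For a family $\mathcal{H}$ of $r$-uniform hypergraphs (\emph{$r$-graphs}), the \emph{extremal number} $\ex(n,\mathcal{H})$ is the largest number of edges of an $r$-graph on $n$ vertices that contains no member of $\mathcal{H}$. In this paper, we study the extremal numbers of tight cycles, and a problem about rainbow cycles that turns out to be closely connected to them.

\subsection{Tight cycles}

For $\ell>r$, the \emph{tight cycle} $C_{\ell}^{r}$ has $\ell$ cyclically ordered vertices, and its edges are the $\ell$ intervals of size $r$. We write $\mathcal{C}^{r}_{\leq \ell}$ for the family of $r$-uniform tight cycles of length at most $\ell$. If $r\nmid \ell$, then $C_\ell^r$ is not $r$-partite and its extremal number is $\Theta(n^r)$, so the case of interest is $\ell=kr$ with $k\geq 2$.

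For graphs, Bondy and Simonovits \cite{BS} proved that $\ex(n,C^2_{2k})=O(n^{1+1/k})$. Verstra\"ete \cite{V} conjectured the following generalization, which we state as in \cite[Section 1.3]{T}: if $r$ divides $\ell$, then
\begin{equation}\label{equ:conj}
\ex(n,C_{\ell}^{r})=O\left(n^{r-1+2(r-1)/\ell}\right).
\end{equation}
This is the exponent suggested by counting. If every $(r-1)$-set is in $D$ edges, then about $D^{\ell/2}$ tight paths of length $\ell/2$ start from a given $(r-1)$-tuple, and two of them must end in the same $(r-1)$-tuple once $D^{\ell/2}$ is much larger than $n^{r-1}$. A weaker conjecture of Conlon, see \cite{J,ST}, asks for the bound $O(n^{r-1+c(r)/\ell})$ with some $c(r)$ depending only on $r$.

If tight cycles of all lengths are forbidden, then the extremal number is known up to a polylogarithmic factor. Sudakov and Tomon \cite{ST} showed that it is $n^{r-1+o(1)}$, Letzter \cite{Letzter} sharpened this to $O(n^{r-1}(\log n)^5)$, and B.~Janzer \cite{J} proved the lower bound $\Omega(n^{r-1}\log n/\log\log n)$. For bounded lengths, Tomon \cite{T} considered a more flexible, topological notion of a cycle, and proved that $n^{r-1+\alpha}$ edges force such a cycle of length $O_r(\frac1\alpha\log\frac1\alpha)$. As for lower bounds, the deletion method gives $\ex(n,C_\ell^r)=\Omega(n^{r-1+(r-1)/(\ell-1)})$. Generalized polygons give $\ex(n,C_{kr}^r)=\Omega(n^{r-1+1/k})$ for $k\in\{2,3,5\}$, see \cite{SV}. Conlon, Lee, and Sidorenko \cite{CLS} improved the deletion bound by a small power of $n$ if $r=3$, or if $r$ is odd and $\ell=2r$.

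Our main result is that Verstra\"ete's conjecture is false.

\begin{theorem}\label{thm:main}
There exists $r_0$ such that for every $r\geq r_0$ and every $k\geq 5$,
$$\ex(n,C_{kr}^{r})=\Omega\left(n^{r-1+2/k}\right).$$
In particular, (\ref{equ:conj}) fails for every $r\geq r_0$ and every $\ell\geq 5r$ divisible by $r$.
\end{theorem}

Here and in the next two theorems, $r$ and $k$ are fixed and $n$ tends to infinity. Theorem \ref{thm:main} is a consequence of two much stronger bounds. The first one shows that the exponent stays close to $r-1/2$, or above it, until the length reaches the order of $r\log r$.

\begin{theorem}\label{thm:short}
For every $\epsilon\in(0,1/2)$ there exists $c>0$ such that if $2\leq k\leq c\log r$, then
$$\ex(n,\mathcal{C}^r_{\leq kr})=\Omega\left(n^{r-1/2-\epsilon}\right).$$
\end{theorem}

The second one applies to every length.

\begin{theorem}\label{thm:long}
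There exists an absolute constant $c>0$ such that the following holds. If $r$ is sufficiently large and $k\geq 2$, then
$$\ex(n,\mathcal{C}^r_{\leq kr})=\Omega\left(n^{r-1+\alpha}\right),\qquad\mbox{where } \alpha=c\min\left\{1,\frac{\log r}{k}\right\}.$$
\end{theorem}

Hence, (\ref{equ:conj}) cannot be repaired by increasing the constant $2$, not even if $\ell$ is required to be large with respect to $r$. If Conlon's conjecture is true, then $c(r)=\Omega(r\log r)$. We emphasize that our method needs $r$ to be large, and we make no attempt to optimize $r_0$. It does not decide (\ref{equ:conj}) for $r=3$.

\subsection{Rainbow cycles in partitions}

Consider $d$ partitions of a set $Y$, indexed by \emph{colors}. A \emph{rainbow cycle} of length $j\geq 2$ consists of distinct points $y_1,\dots,y_j=y_0$ and distinct colors $a_1,\dots,a_j$ such that $y_{p-1}$ and $y_p$ lie in the same class of color $a_p$ for every $p\in[j]$.

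If the classes are pairs, these are the rainbow cycles of a properly edge colored $d$-regular graph. Keevash, Mubayi, Sudakov, and Verstra\"ete \cite{KMSV} asked how large $d$ can be in the absence of rainbow cycles, and the hypercube shows that $d=\log_2 |Y|$ is possible. After a series of improvements, including the one in \cite{T}, Alon, Buci\'c, Sauermann, Zakharov, and Zamir \cite{ABSZZ} proved $d=O(\log n\log\log n)$, where $n=|Y|$; see also Lin \cite{Lin}. It is not known whether the factor $\log\log n$ is needed.

We are interested in the other extreme, where the classes have size $n^{\alpha}$. This setting was studied, in dual form, by Shangguan and Ge \cite{SG} in connection with perfect hash families. The analogue of the hypercube is a grid, which has only $1/\alpha$ colors. However, Wei, Zhang, and Ge \cite{WZG} showed that if $\alpha<1/2$, then any fixed number of colors is possible for large $n$; see \cite{KSW,WG} for related recent constructions. We determine the order of magnitude of the largest number of colors. In this regime, the factor $\log\log n$ is necessary.

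\begin{theorem}\label{thm:rainbow}
Let $\alpha\in(0,1/2)$. Let $d_\alpha(n)$ be the largest $d$ for which there exist $d$ partitions of an $n$ element set, each with at most $n^{1-\alpha}$ classes, containing no rainbow cycle. Then $d_\alpha(n)=\Theta_\alpha(\log\log n)$.
\end{theorem}

Like the constructions in \cite{SG,WZG}, ours descends from those of Behrend \cite{B} and of Ruzsa and Szemer\'edi \cite{RS}. For tight cycles, we need polynomially many colors, together with good control of the dependence on the length. We obtain both by working over a polynomial ring. We then use one vertex class of the $r$-graph to assign colors to many independent copies of the resulting system, so that every short tight cycle would create a rainbow closed walk in at least one of the copies.

\bigskip
\noindent
\textbf{Organization of the paper.} In Section \ref{sect:rainbow}, we introduce our terminology, present the polynomial construction, and prove Theorem \ref{thm:rainbow}. In Section \ref{sect:short}, we pass from partitions to hypergraphs and prove Theorem \ref{thm:short}. Theorem \ref{thm:long} needs two further constructions, given in Sections \ref{sect:product} and \ref{sect:hidden}. We prove Theorems \ref{thm:long} and \ref{thm:main} in Section \ref{sect:final}, and finish with some remarks.

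\section{Rainbow cycles in partitions}\label{sect:rainbow}

\subsection{Preliminaries}

Logarithms are natural, $[n]=\{1,\dots,n\}$, and $\Z_q$ is the cyclic group of order $q$.

\begin{definition}(\emph{Partition systems})
A \emph{partition system} on a finite set $Y$ with a finite color set $A$ is a family of functions $(R_a)_{a\in A}$ defined on $Y$. The nonempty fibers of $R_a$ are the \emph{classes} of color $a$. The system \emph{has at most $q$ classes} if each $R_a$ takes at most $q$ values. For integer $q$, we may then assume that $R_a:Y\rightarrow\Z_q$.
\end{definition}

\begin{definition}(\emph{Closed walks})
A \emph{closed walk of type} $(a_1,\dots,a_j)\in A^j$ is a sequence $y_0,y_1,\dots,y_j=y_0$ in $Y$ such that $R_{a_p}(y_{p-1})=R_{a_p}(y_p)$ for every $p\in[j]$. It is \emph{proper} if $y_{p-1}\neq y_p$ for every $p\in [j]$. A type is \emph{blocked} if there is no proper closed walk of that type. The system is \emph{$B$-rigid} if every closed walk whose type consists of $j\leq B$ pairwise distinct colors is constant.
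\end{definition}

A system is $B$-rigid if and only if it has no rainbow cycle of length at most $B$. Indeed, consider a shortest nonconstant closed walk with distinct colors. If $y_p=y_{p'}$ for some $1\leq p<p'\leq j$, then the walk splits into two shorter closed walks, one of which is nonconstant. Hence, the walk is a rainbow cycle.

\subsection{Spheres over a polynomial ring}

The following lemma is the source of all our constructions.

\begin{lemma}\label{lemma:rigid}
For every $\epsilon\in(0,1/2)$ there exists an integer $C=C(\epsilon)\geq 2$ such that the following holds. Let $B,H\geq 2$ and $N\geq H^{C^B}$ be integers. Then there exists a $B$-rigid partition system on $N$ points with $H$ colors and at most $N^{1/2+\epsilon}$ classes.
\end{lemma}

\noindent
\textbf{Outline of the proof.} Points are pairs $(u,v)$ with $v$ on a sphere, and the classes of color $a$ are the level sets of $u+\lambda_a v$. A closed walk gives a linear equation in the vectors $v$. If the slopes $\lambda_a$ increase along the walk, then this equation expresses one point of the sphere as a convex combination of the others, so the walk is constant. Real slopes increase along very few orderings of the colors. We take the slopes to be linearly independent linear forms instead, and the entries of $u$ and $v$ to be polynomials. Then every ordering is increasing on some open set of evaluation points, and polynomials that agree on an open set are equal. Multiplication by a linear form raises the degree by one, which costs little if the degree is a large multiple of the number of variables.

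\begin{proof}[Proof of Lemma \ref{lemma:rigid}]
Fix an integer $L\geq 2$ such that $(1+1/L)^3/(2-1/L)\leq 1/2+\epsilon$. We work in $\Z[z_1,\dots,z_B]$. Let $\rho,\rho',\rho''$ be the numbers of monomials of degree at most $LB$, $LB+1$ and $2LB$, respectively. The number of monomials of degree at most $t$ is $\binom{t+B}{B}=\prod_{i=1}^B\frac{t+i}{i}$, so
$$\rho\leq (e(L+1))^B,\qquad \rho\leq\rho'\leq \left(1+\frac1L\right)\rho,\qquad \rho''\leq 2^B\rho.$$
Let $m:=3L\cdot 2^B$ and $s:=m\rho$. We can choose $C$, depending only on $L$, such that $2s^2\leq C^B$ for every $B$. Let
$$M_0:=N^{1/((2-1/L)s)},\qquad M:=\lceil M_0\rceil,\qquad Q:=B^2H^BM.$$
Then $M_0\geq N^{1/(2s)}\geq H^{s}$. As $s\geq 3BL$ and $B^2\leq H^{2B}$, the number $M_0$ is at least each of $s$, $2^L$ and $(B^2H^B)^L$. Therefore,
\begin{equation}\label{equ:sizes}
s\leq M\leq M_0^{1+1/L}\qquad\mbox{and}\qquad M\leq Q\leq M^{1+1/L}.
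\end{equation}

First, we choose the sphere. Let $P$ be the set of vectors $v=(v^{(1)},\dots,v^{(m)})$ whose entries are polynomials of degree at most $LB$ with coefficients in $\{0,\dots,M-1\}$. Then $|P|=M^s$. For $v\in P$, consider the polynomial $\|v\|^2:=\sum_{i=1}^m (v^{(i)})^2$. Its degree is at most $2LB$, and its coefficients are nonnegative integers less than $m\rho M^2\leq M^3$. Thus, there are at most $M^{3\rho''}\leq M^{s/L}$ possibilities for $\|v\|^2$. Let $S\subset P$ be a set of size at least $M^{(1-1/L)s}$ on which the polynomial $\|v\|^2$ is the same.

Next, we define the system. Let $\Gamma$ be the additive group of $m$-tuples of polynomials of degree at most $LB+1$ with coefficients in $\Z_Q$. Then $|\Gamma|=Q^{m\rho'}$, so by (\ref{equ:sizes}),
$$M^s\leq|\Gamma|\leq M_0^{(1+1/L)^3s}\leq N^{1/2+\epsilon}.$$
In particular, $|\Gamma\times S|\geq M^{(2-1/L)s}\geq N$. Let $Y$ be any $N$ element subset of $\Gamma\times S$. For $a\in[H]$, set
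$$\lambda_a:=\sum_{i=1}^{B}a^{i-1}z_i\qquad\mbox{and}\qquad R_a(u,v):=u+\lambda_a v\in\Gamma.$$
This system has $H$ colors and at most $|\Gamma|\leq N^{1/2+\epsilon}$ classes.

It remains to prove that it is $B$-rigid. Let $(u_0,v_0),\dots,(u_j,v_j)$ be a closed walk of type $(a_1,\dots,a_j)$, where $2\leq j\leq B$ and the colors are distinct. Adding up the equations $u_p-u_{p-1}+\lambda_{a_p}(v_p-v_{p-1})=0$, we get that
$$w:=\sum_{p=1}^{j}\lambda_{a_p}(v_p-v_{p-1})=\sum_{p=1}^{j-1}(\lambda_{a_{p+1}}-\lambda_{a_p})(v_j-v_p)$$
vanishes modulo $Q$. Here, the second equality uses $v_0=v_j$. By the first expression, every coefficient of $w$ has absolute value less than $jBH^{B-1}M<Q$. Hence, $w=0$ over the integers. As $\|v_j\|^2=\|v_p\|^2$, we have $2\langle v_j,v_j-v_p\rangle=\|v_j-v_p\|^2$. Taking the inner product of $w$ with $2v_j$ gives the polynomial identity
\begin{equation}\label{equ:convex}
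\sum_{p=1}^{j-1}(\lambda_{a_{p+1}}-\lambda_{a_p})\|v_j-v_p\|^2=0.
\end{equation}
The forms $\lambda_{a_1},\dots,\lambda_{a_j}$ are linearly independent, as their coefficients form a Vandermonde matrix. Therefore,
$$W:=\{z\in\mathbb{R}^B:\lambda_{a_1}(z)<\dots<\lambda_{a_j}(z)\}$$
is a nonempty open set. Evaluating (\ref{equ:convex}) at $z\in W$ shows that $v_p(z)=v_j(z)$ for every $p$. A polynomial vanishing on $W$ is zero, so $v_1=\dots=v_j$. But then $u_p=u_{p-1}$ for every $p$ as well, so the walk is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rainbow}}

The lower bound is immediate from Lemma \ref{lemma:rigid}. The upper bound is an entropy version of the expansion arguments in \cite{ABSZZ,Lin,T}: we pass to a densest part of the system, and show that inside it, the distance of a suitable random walk from equilibrium decreases geometrically. The upper bound is not used in the rest of the paper, but it shows that the exponential dependence on $B$ in Lemma \ref{lemma:rigid} cannot be avoided.

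\begin{proof}[Proof of Theorem \ref{thm:rainbow}]
Assume that $n$ is sufficiently large, and let $C=C(1/2-\alpha)$. If $c=c(\alpha)>0$ is small and $d=\lfloor c\log\log n\rfloor$, then $n\geq d^{C^d}$. Lemma \ref{lemma:rigid} with $B=H=d$ gives $d_\alpha(n)\geq d$.

Now let $(R_a)_{a\in A}$ be a system on an $n$ element set $Y$ with $d$ colors and at most $n^{1-\alpha}$ classes. Let $t:=\lceil\frac4\alpha\log\frac{16\log n}{\alpha}\rceil$, and suppose that $d\geq 8t/\alpha$. We show that there is a rainbow cycle.

For a probability distribution $\mu$ on $Y$, let $\Ent(\mu)$ be its entropy, and let $\Ent_a(\mu)$ be the entropy of its image under $R_a$. Also, let $\mu_a(y)$ be the measure of the class of color $a$ containing $y$. Set $K:=\alpha d/2$ and
$$\Phi(\mu):=\sum_{a\in A}\big(\Ent(\mu)-\Ent_a(\mu)\big)-K\Ent(\mu).$$
Let $\pi$ be a distribution maximizing $\Phi$, and let $X$ be its support. Comparing $\pi$ with the uniform distribution, we have $d\Ent(\pi)\geq\Phi(\pi)\geq(\alpha d-K)\log n$. Hence,
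\begin{equation}\label{equ:ent}
\Ent(\pi)\geq\frac\alpha2\log n.
\end{equation}
For $y\in X$, let
$$\psi(y):=\sum_{a\in A}\log\frac{\pi_a(y)}{\pi(y)}+K\log\pi(y).$$
If we move mass from $y'\in X$ to $y\in X$, then the derivative of $\Phi$ at $\pi$ is $\psi(y)-\psi(y')$. Thus, $\psi$ is constant on $X$, and its value is $\sum_y\pi(y)\psi(y)=\Phi(\pi)$.

For a distribution $\mu$ on $X$, let $\kappa(\mu):=\sum_y\mu(y)\log\frac{\mu(y)}{\pi(y)}\geq0$ be its relative entropy. Define the distribution $\mu^a$ on $X$ by $\mu^a(y):=\pi(y)\mu_a(y)/\pi_a(y)$. That is, we sample a point from $\mu$, and then resample it from $\pi$ within its class of color $a$. Then $\kappa(\mu^a)=\sum_y\mu(y)\log\frac{\mu_a(y)}{\pi_a(y)}$, and so
\begin{equation}\label{equ:contraction}
\sum_{a\in A}\big(\kappa(\mu)-\kappa(\mu^a)\big)-K\kappa(\mu)=\sum_{y}\mu(y)\psi(y)-\Phi(\mu)=\Phi(\pi)-\Phi(\mu)\geq0.
\end{equation}
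Each term of the first sum is at most $\kappa(\mu)$. Therefore, if any set of at most $K/2$ colors is forbidden, then by (\ref{equ:contraction}), the remaining colors contribute at least $K\kappa(\mu)/2$. One of them satisfies
$$\kappa(\mu^a)\leq\left(1-\frac{K}{2d}\right)\kappa(\mu)=\left(1-\frac\alpha4\right)\kappa(\mu).$$

Let $x$ be a point maximizing $\pi(x)$. The distribution concentrated on $x$ has relative entropy at most $\log n$. Starting from it, apply the previous step $t$ times, each time with a new color. Then start again from $x$, and do the same with $t$ further colors. This is possible, as $2t\leq K/2$. We get two distributions of relative entropy at most $e^{-\alpha t/4}\log n\leq\alpha/16$. By Jensen's inequality, their supports $S$ and $S'$ both have $\pi$-measure at least $e^{-\alpha/16}$, so $\pi(S\cap S')\geq1-\alpha/8$.

On the other hand, $\Ent(\pi)\leq\log2+(1-\pi(x))\log n$, so (\ref{equ:ent}) gives $\pi(x)<1-\alpha/8$. Hence, there exists $y\in S\cap S'$ with $y\neq x$. Going from $x$ to $y$ with the first $t$ colors, and returning with the other $t$ colors in reverse order, we get a nonconstant closed walk with distinct colors. Thus, the system contains a rainbow cycle.
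\end{proof}

\section{Hypergraphs without short tight cycles}

All hypergraphs we construct are $r$-partite, with vertex classes $V_1,\dots,V_r$, and we write their edges as elements of $V_1\times\dots\times V_r$. The classes are always understood to be disjoint copies of the sets we specify. Let us record what a tight cycle looks like in such a hypergraph.

\begin{claim}\label{claim:rounds}
A tight cycle in an $r$-partite $r$-graph has length $jr$ for some $j\geq2$. Its vertices can be labeled as $x_{i,p}\in V_i$ for $i\in[r]$ and $p\in\Z_j$ such that the following holds for every $p$. The $r$ edges of the cycle containing $x_{1,p}$ form a sequence from
$$(x_{1,p},x_{2,p-1},\dots,x_{r,p-1})\qquad\mbox{to}\qquad(x_{1,p},x_{2,p},\dots,x_{r,p}),$$
in which each step replaces $x_{i,p-1}$ by $x_{i,p}$ for a single $i\geq2$, and every $i\geq 2$ is used once.
\end{claim}

\begin{proof}
Any $r$ consecutive vertices of the cycle are in different classes. Hence, walking along the cycle, we visit the $r$ classes periodically in some fixed order, and the length is a multiple of $r$. Let $x_{1,1},\dots,x_{1,j}$ be the vertices in $V_1$ in cyclic order, and let $x_{i,p}$ be the vertex of $V_i$ that comes after $x_{1,p}$ and before $x_{1,p+1}$. This labeling has the required property.
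\end{proof}

We refer to the sequence of edges containing $x_{1,p}$ as \emph{round $p$}.

\subsection{From partitions to hypergraphs --- Proof of Theorem \ref{thm:short}}\label{sect:short}

The next lemma says that if almost all types are blocked and $r$ is large, then we can avoid tight cycles. The point is that a single equation, which costs a factor of $q$ in density, runs $r-1$ copies of the partition system at once.

\begin{lemma}\label{lemma:direct}
Let $r,k\geq2$, and consider a partition system on $n$ points with at most $q$ classes, where $q$ is an integer. Let $\theta_j$ be the probability that a uniformly random type of length $j$ is not blocked, and suppose that
$$\sum_{j=2}^kn^j\theta_j^{r-1}<1.$$
Then there exists an $r$-graph with $rn$ vertices, at least $n^r/q$ edges, and no tight cycle of length at most $kr$.
\end{lemma}

\begin{proof}
Let the system be given by $R_a:Y\rightarrow\Z_q$ for $a\in A$. Choose $h_2,\dots,h_r:[n]\rightarrow A$ independently and uniformly at random. If $x_1,\dots,x_j\in[n]$ are distinct, then the $r-1$ types $(h_i(x_1),\dots,h_i(x_j))$ are independent and uniform. By the union bound, we can fix $h_2,\dots,h_r$ such that for every $2\leq j\leq k$ and all distinct $x_1,\dots,x_j$, at least one of these types is blocked.

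Let $V_1=[n]$ and $V_2=\dots=V_r=Y$. For $b\in\Z_q$, let $G_b$ be the $r$-graph formed by those $(x,y_2,\dots,y_r)$ that satisfy
$$\sum_{i=2}^rR_{h_i(x)}(y_i)=b.$$
Choose $b$ such that $G_b$ has at least $n^r/q$ edges. Suppose that $G_b$ contains a tight cycle of length $jr\leq kr$, labeled as in Claim \ref{claim:rounds}. For every $i\geq2$ and every $p$, round $p$ contains two edges that differ only in that one contains $x_{i,p-1}$ and the other $x_{i,p}$. Subtracting their equations, we get
$$R_{h_i(x_{1,p})}(x_{i,p-1})=R_{h_i(x_{1,p})}(x_{i,p}).$$
Thus, for every $i\geq 2$, the vertices of the cycle in $V_i$ form a proper closed walk of type $(h_i(x_{1,1}),\dots,h_i(x_{1,j}))$. As $x_{1,1},\dots,x_{1,j}$ are distinct, this contradicts the choice of $h_2,\dots,h_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Let $C=C(\epsilon)$ be given by Lemma \ref{lemma:rigid}, and let $c:=1/\log(3C)$. If $2\leq k\leq c\log r$, then $r\geq(3C)^k\geq2kC^k+1$. Let $n$ be sufficiently large, and let $H:=\lfloor n^{1/C^k}\rfloor$. By Lemma \ref{lemma:rigid}, there is a $k$-rigid system on $n$ points with $H$ colors and at most $n^{1/2+\epsilon}$ classes. Every type consisting of at most $k$ pairwise distinct colors is blocked, so $\theta_j\leq k^2/H$ for $j\leq k$. Therefore,
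$$\sum_{j=2}^kn^j\theta_j^{r-1}\leq kn^k\left(\frac{k^2}{H}\right)^{2kC^k}=O(n^{-k}).$$
Lemma \ref{lemma:direct} gives $\ex(rn,\mathcal{C}^r_{\leq kr})\geq n^{r-1/2-\epsilon}$, and the theorem follows by adding isolated vertices.
\end{proof}

\subsection{Blocking long types}\label{sect:product}

We now turn to cycles that are arbitrarily long compared to $r$.

\bigskip
\noindent
\textbf{Outline of the proof of Theorem \ref{thm:long}.} We can only afford a $B$-rigid system with $B\approx\log r$. So we take $g\approx k/B$ copies of it, and let each color act on one copy. A random type of length $k$ then gives most copies fewer than $B$ steps, and these copies cannot move. Repeating this many times in parallel, and using an error correcting code, we get a system with classes of size $D=n^{\Theta(1/g)}$ on average, in which a random type of length $j\leq k$ is blocked except with probability $D^{-j/2^{O(B)}}$. This is Lemma \ref{lemma:product}. It can be combined with Lemma \ref{lemma:direct} if $g$ is small, but not if $g$ is much larger than $r$, because the union bound runs over $n^j$ sequences. In Lemma \ref{lemma:hidden}, we use a second vertex class to confine these sequences to closed walks of a sparse random graph. There are only about $D^{2j}$ of those, however large $g$ is.

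\begin{lemma}\label{lemma:product}
There exists an absolute constant $C_0\geq 2$ such that for every integer $B\geq2$, there is an even integer $D_0\geq2$ with the following property. Let $g,T$ be positive integers and $D=D_0^T$. Then there is a partition system on $D^{8g-2}$ points with at most $D^{8g-3}$ classes, whose color set $A$ satisfies the following.

Let $2\leq j\leq Bg/1000$, and let $u_1,\dots,u_j$ be a sequence in a finite set $U$ taking at least $(1-\frac1{32B})j$ distinct values. If $h:U\rightarrow A$ is uniformly random, then the probability that $(h(u_1),\dots,h(u_j))$ is not blocked is at most $D^{-j/C_0^B}$.
\end{lemma}

\begin{proof}
Let $C=C(1/8)$ be given by Lemma \ref{lemma:rigid}, and set
$$C_0:=8C,\qquad H:=16^B,\qquad D_0:=2^{BC^B},\qquad N:=D_0^8.$$
As $N\geq H^{C^B}$, there is a $B$-rigid system $(R'_c)_{c\in[H]}$ on $N$ points with at most $N^{5/8}=D_0^5$ classes. Identify its points with $\Z_N$ arbitrarily.

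Given an element of $\Z_N^T$, at most $2^TN^{T/8}\leq D^2$ elements differ from it in at most $T/8$ coordinates. As $N^T=D^8$, the greedy (Gilbert) argument gives a set $\mathcal{K}\subset\Z_N^T$ of size exactly $D^6$, any two elements of which differ in more than $T/8$ coordinates. Let $Y$ be the set of $T\times g$ matrices over $\Z_N$ whose vector of row sums is in $\mathcal{K}$. Then $|Y|=N^{T(g-1)}|\mathcal{K}|=D^{8g-2}$.

Let $A:=([g]\times[H])^T$. The color $a=((\beta_\tau,c_\tau))_{\tau\in[T]}$ \emph{marks} the entry $(\tau,\beta_\tau)$ in each row $\tau$. Let $R_a(y)$ be the list of all unmarked entries of $y$, together with the $T$ values $R'_{c_\tau}(y(\tau,\beta_\tau))$. Then $R_a$ takes at most $N^{T(g-1)}D_0^{5T}=D^{8g-3}$ values.

Consider a type $(a_1,\dots,a_j)$, where $a_p=((\beta_{p,\tau},c_{p,\tau}))_{\tau\in[T]}$. For an entry $(\tau,\beta)$, let $I(\tau,\beta):=\{p\in[j]:\beta_{p,\tau}=\beta\}$ be the set of steps that mark it. Say that the entry is \emph{frozen} if $|I(\tau,\beta)|\leq B$ and the values $c_{p,\tau}$ for $p\in I(\tau,\beta)$ are pairwise distinct. Say that the pair $(p,\tau)$ is \emph{free} if the entry $(\tau,\beta_{p,\tau})$ is not frozen.

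\begin{claim}\label{claim:free}
If the type is not blocked, then there are more than $jT/8$ free pairs.
\end{claim}

\begin{proof}
Let $y_0,\dots,y_j$ be a proper closed walk of this type. The entry $(\tau,\beta)$ does not change in the steps outside of $I(\tau,\beta)$. Hence, its values form a closed walk of type $(c_{p,\tau})_{p\in I(\tau,\beta)}$ in the system $(R'_c)$. By rigidity, a frozen entry never changes.

The matrices $y_{p-1}$ and $y_p$ differ in at most one entry of each row, namely the marked one. So they differ in a row if and only if their sums in this row differ. As $y_{p-1}\neq y_p$, their vectors of row sums are distinct elements of $\mathcal{K}$. Thus, they differ in more than $T/8$ rows $\tau$, and $(p,\tau)$ is free for each of these. Summing over $p$ proves the claim.
\end{proof}

To count the free pairs, say that $(p,\tau)$ is \emph{late} if at least $B/2$ indices $p'<p$ satisfy $\beta_{p',\tau}=\beta_{p,\tau}$. Say that $(p,\tau)$ is a \emph{clash} if $(\beta_{p',\tau},c_{p',\tau})=(\beta_{p,\tau},c_{p,\tau})$ for some $p'<p$. Let
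$$\xi_{p,\tau}:=2\cdot\mathbf{1}[(p,\tau)\mbox{ is late}]+B\cdot\mathbf{1}[(p,\tau)\mbox{ is a clash}],$$
and note that $\xi_{p,\tau}\leq2B$. Consider an entry $(\tau,\beta)$ which is not frozen. If $|I(\tau,\beta)|>B$, then $(p,\tau)$ is late for at least half of the indices $p\in I(\tau,\beta)$. Otherwise, one of these indices gives a clash. In both cases, $|I(\tau,\beta)|\leq\sum_{p\in I(\tau,\beta)}\xi_{p,\tau}$. Hence, the number of free pairs is at most $\sum_{p,\tau}\xi_{p,\tau}$.

Now let $a_p=h(u_p)$. Say that $p$ is \emph{new} if $u_p\notin\{u_1,\dots,u_{p-1}\}$. At most $j/(32B)$ indices are not new, and they contribute at most $jT/16$ to the sum. Let $\Xi$ be the sum of $\xi_{p,\tau}$ over all new $p$ and all $\tau$. By Claim \ref{claim:free}, if the type is not blocked, then $\Xi>jT/16$.

Reveal the values $(\beta_{p,\tau},c_{p,\tau})$ in the lexicographic order of $(p,\tau)$. If $p$ is new, then this value is uniform on $[g]\times[H]$ and independent of everything revealed before. At most $2j/B$ entries of row $\tau$ have been marked at least $B/2$ times, so the conditional probability that $(p,\tau)$ is late is at most $\frac{2j}{Bg}\leq\frac1{500}$. The conditional probability of a clash is at most $\frac j{gH}\leq\frac B{1000\cdot16^B}$. Therefore, the conditional expectation of $e^{\xi_{p,\tau}}$ is at most
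$$1+\frac{e^2}{500}+\frac{Be^{2B}}{1000\cdot16^B}<1+\frac1{32}<e^{1/32}.$$
It follows that $\mathbb{E}(e^\Xi)\leq e^{jT/32}$. By Markov's inequality,
$$\mathbb{P}\left(\Xi>\frac{jT}{16}\right)\leq e^{-jT/32}=D^{-j/(32\log D_0)}\leq D^{-j/C_0^B},$$
where the last inequality holds as $32\log D_0\leq32BC^B\leq(8C)^B$.
\end{proof}

\subsection{Reducing the number of sequences}\label{sect:hidden}

In this section, we prove a variant of Lemma \ref{lemma:direct}, in which the factor $n^j$ is replaced by roughly $D^{2j}$. The colors are now determined by a label that depends on two vertices of the edge. Unlike vertices, labels might repeat along a tight cycle. This is why Lemma \ref{lemma:product} allows a few repetitions.

\begin{lemma}\label{lemma:hidden}
Let $r\geq3$, $k\geq2$ and $\eta,\theta\in(0,1)$. Let $n=Dq$, where $D$ and $q$ are positive integers and $q$ is even. Consider a partition system on $n$ points with color set $A$ and at most $q$ classes. Let $U=[D]\times[q/2]$, and let $h:U\rightarrow A$ be uniformly random. Suppose that
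\begin{itemize}
\item[(i)] if $2\leq j\leq k$ and $u_1,\dots,u_j\in U$ take at least $(1-\eta)j$ distinct values, then the probability that $(h(u_1),\dots,h(u_j))$ is not blocked is at most $\theta^j$,
\item[(ii)] $\sum_{j=2}^k\left(2jD^2\max\{\theta^{r-2},(n/2)^{-\eta}\}\right)^j<1$.
\end{itemize}
Then there exists an $r$-graph with $rn$ vertices, at least $Dn^{r-1}/2$ edges, and no tight cycle of length at most $kr$.
\end{lemma}

\begin{proof}
Let the system be given by $R_a:Y\rightarrow\Z_q$. Choose the functions
$$f:[D]\times[n]\rightarrow[q/2]\qquad\mbox{and}\qquad h_3,\dots,h_r:U\rightarrow A$$
independently and uniformly at random. For $2\leq j\leq k$, a \emph{candidate} of length $j$ consists of distinct elements $v_p\in[n]$ and labels $u_p=(t_p,z_p)\in U$ for $p\in\Z_j$, such that $t_p\neq t_{p+1}$ for every $p$. The candidate is \emph{bad} if
\begin{itemize}
\item[(a)] $f(t_p,v_{p-1})=f(t_p,v_p)=z_p$ for every $p\in\Z_j$, and
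\item[(b)] none of the types $(h_i(u_1),\dots,h_i(u_j))$, $i=3,\dots,r$, is blocked.
\end{itemize}

\begin{claim}
With positive probability, there is no bad candidate.
\end{claim}

\begin{proof}
In a candidate, the $2j$ pairs $(t_p,v_p)$ and $(t_{p+1},v_p)$ are distinct, so (a) has probability $(q/2)^{-2j}$. Also, (a) and (b) are independent. Group the candidates by the partition of the indices according to equal labels. There are at most $j^j$ groups. As $|U|=n/2$, a group with $w$ distinct labels contains at most $n^j(n/2)^w$ candidates. The expected number of these satisfying (a) is at most
$$n^j\left(\frac n2\right)^w\left(\frac q2\right)^{-2j}=(2D^2)^j\left(\frac n2\right)^{w-j}.$$
If $w<(1-\eta)j$, then this is at most $(2D^2(n/2)^{-\eta})^j$. Otherwise, (b) has probability at most $\theta^{j(r-2)}$ by (i), so the expected number of bad candidates in the group is at most $(2D^2\theta^{r-2})^j$. By (ii), the expected total number of bad candidates is less than $1$.
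\end{proof}

Fix $f,h_3,\dots,h_r$ with no bad candidate. Given a function $\sigma:U\rightarrow\Z_q$, define for $u\in U$ and $\mathbf{y}=(y_3,\dots,y_r)\in Y^{r-2}$
$$F(u,\mathbf{y}):=\sigma(u)+\sum_{i=3}^rR_{h_i(u)}(y_i)\in\Z_q.$$
Let $V_1=[D]\times\Z_q$, $V_2=[n]$ and $V_3=\dots=V_r=Y$, so every class has size $n$. Let $G$ be the $r$-graph in which $((t,b),v,\mathbf{y})$ is an edge if and only if
\begin{equation}\label{equ:edge}
\{z\in[q/2]:F((t,z),\mathbf{y})=b\}=\{f(t,v)\}.
\end{equation}
For each of the $Dn^{r-1}$ triples $(t,v,\mathbf{y})$, the only value of $b$ that can give an edge is $F((t,f(t,v)),\mathbf{y})$. If $\sigma$ is uniformly random, then each $z\neq f(t,v)$ gives the same value with probability $1/q$. Hence, we get an edge with probability at least $1/2$. Fix $\sigma$ such that $G$ has at least $Dn^{r-1}/2$ edges.

Suppose that $G$ contains a tight cycle of length $jr\leq kr$, labeled as in Claim \ref{claim:rounds}. Write $x_{1,p}=(t_p,b_p)$ and $x_{2,p}=v_p$. Round $p$ contains two edges that differ only in that one contains $v_{p-1}$ and the other $v_p$. The left hand side of (\ref{equ:edge}) is the same for these two edges, so $f(t_p,v_{p-1})=f(t_p,v_p)$. Call this value $z_p$, and let $u_p:=(t_p,z_p)$. Then (a) holds.

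Every edge of round $p$ contains $v_{p-1}$ or $v_p$, so it satisfies $F(u_p,\mathbf{y})=b_p$. For $i\geq3$, compare the two consecutive edges of round $p$ that differ in $V_i$. This gives
$$R_{h_i(u_p)}(x_{i,p-1})=R_{h_i(u_p)}(x_{i,p}).$$
Thus, the vertices of the cycle in $V_i$ form a proper closed walk of type $(h_i(u_1),\dots,h_i(u_j))$, and (b) holds.

Finally, the last edge of round $p$ and the first edge of round $p+1$ agree outside of $V_1$. In an edge, $(t,v,\mathbf{y})$ determines $b$. So $t_p=t_{p+1}$ would imply $x_{1,p}=x_{1,p+1}$, which is impossible. As $v_1,\dots,v_j$ are distinct, we have found a bad candidate, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:long} and \ref{thm:main}}\label{sect:final}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Let $C_0$ be given by Lemma \ref{lemma:product}, and let $B$ be the largest integer such that $1000BC_0^B\leq r$. As $r$ is sufficiently large, we have $B\geq2$ and $B\geq c'\log r$ for some absolute constant $c'\in(0,1)$. Also,
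\begin{equation}\label{equ:r}
\frac{r-2}{C_0^B}\geq800B.
\end{equation}
Let $g:=\lceil1000k/B\rceil$, so that $k\leq Bg/1000$. Let $T$ be sufficiently large with respect to $r$ and $k$, and set $D:=D_0^T$, $n:=D^{8g-2}$ and $q:=D^{8g-3}$. Take the system given by Lemma \ref{lemma:product}, and let $\theta:=D^{-1/C_0^B}$. By (\ref{equ:r}), we have $\theta^{r-2}\leq D^{-800B}$. Consider two cases.

\medskip
\noindent
\textbf{Case 1.} $g\leq100B$.

Lemma \ref{lemma:product}, applied to distinct $u_1,\dots,u_j$, shows that a uniformly random type of length $2\leq j\leq k$ is not blocked with probability $\theta_j\leq\theta^j$. Hence,
$$n^j\theta_j^{r-1}\leq D^{(8g-2-800B)j}\leq D^{-2j},$$
and Lemma \ref{lemma:direct} applies.

\medskip
\noindent
\textbf{Case 2.} $g>100B$.

We apply Lemma \ref{lemma:hidden} with $\eta:=1/(32B)$. Note that $n=Dq$, the number $q$ is even, and (i) holds by Lemma \ref{lemma:product}. As $n/2\geq D^{800B}$, we have $(n/2)^{-\eta}\leq D^{-25}$. Therefore, the sum in (ii) is at most $\sum_{j=2}^k(2kD^{-23})^j$, which is less than $1$ as $T$ is large.

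\medskip
In both cases, we get
$$\ex(rn,\mathcal{C}^r_{\leq kr})\geq\frac{Dn^{r-1}}2=\frac12n^{r-1+1/(8g-2)}.$$
As $T$ varies, the numbers $n$ form a geometric progression whose ratio depends only on $r$ and $k$. So by adding isolated vertices, we have $\ex(n,\mathcal{C}^r_{\leq kr})=\Omega(n^{r-1+1/(8g-2)})$ for all large $n$. To finish the proof, note that
$$\frac1{8g-2}\geq\frac1{8(1000k/B+1)}\geq\frac1{8008}\min\left\{1,\frac Bk\right\}\geq\frac{c'}{8008}\min\left\{1,\frac{\log r}k\right\}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly, $\ex(n,C_{kr}^r)\geq\ex(n,\mathcal{C}^r_{\leq kr})$. Let $c_1$ be the constant given by Theorem \ref{thm:short} for $\epsilon=1/20$, and let $c_2$ be the constant given by Theorem \ref{thm:long}. If $5\leq k\leq c_1\log r$, then Theorem \ref{thm:short} gives the exponent $r-1+9/20$, and $9/20>2/5\geq2/k$. If $k>c_1\log r$, then Theorem \ref{thm:long} gives the exponent $r-1+\alpha$, where
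$$\alpha k=c_2\min\{k,\log r\}\geq c_2\min\{c_1,1\}\log r>2,$$
provided that $r$ is larger than an absolute constant. Finally, for $\ell=kr$ we have $2(r-1)/\ell<2/k$, so (\ref{equ:conj}) fails.
\end{proof}

\section{Concluding remarks}

\subsection{Perfect hash families}

A family of functions $Y\rightarrow[q]$ is \emph{$t$-perfect} if every $t$ element subset of $Y$ is mapped injectively by some member of the family. As observed by Shangguan and Ge \cite{SG}, $t$ partitions with no rainbow cycle form a $t$-perfect family. Indeed, otherwise there are $t$ points among which every color has a pair in a common class, and $t$ edges on $t$ vertices contain a cycle. Wei, Zhang, and Ge \cite{WZG} proved that for fixed $t$, there are $t$-perfect families of $t$ functions with $|Y|=q^{2-o(1)}$. Lemma \ref{lemma:rigid} with $B=H=t$ gives a short proof of this, and shows that $|Y|\geq q^{2-\epsilon}$ remains possible for all $2\leq t\leq c_\epsilon\log\log q$.

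\subsection{Open problems}

Our results leave several natural questions.
\begin{itemize}
\item Decide whether (\ref{equ:conj}) holds for small $r$, in particular for $r=3$. The cases $\ell\in\{2r,3r,4r\}$ are not covered by Theorem \ref{thm:main} either.
\item Decide whether Theorem \ref{thm:long} is sharp, that is, whether there is an absolute constant $C$ such that $\ex(n,C_\ell^r)=O(n^{r-1+Cr(\log r)/\ell})$ whenever $r$ divides $\ell$. This would give Conlon's conjecture with the best possible order of $c(r)$.
\item For fixed $k$ and $r\rightarrow\infty$, decide whether the constant $1/2$ in Theorem \ref{thm:short} can be lowered. Lemma \ref{lemma:rigid} cannot be improved in this respect, as a $2$-rigid system with at least two colors and at most $q$ classes has at most $q^2$ points.
\end{itemize}

\end{document}
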